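# ARITHMETIC KNOTS IN NEGATIVELY CURVED 3-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Every closed orientable 3-manifold contains a link with arithmetic complement. Indeed, it is a branched cover of $S^3$ over the figure-eight knot [8], and the preimage of that knot will do. Arithmetic *knots* are much scarcer. Reid [10] proved that the figure-eight is the only one in $S^3$. Baker and Reid [1] studied whether every closed orientable 3-manifold contains one, and found non-hyperbolic manifolds that do not. Their work left the following question open (see also [11]).

*Is there a closed hyperbolic 3-manifold which contains no arithmetic knot?*

We show that there is, and give explicit examples. We know of no earlier ones. We also prove a finiteness theorem for the arithmetic knots in a given manifold.

All our manifolds are connected and orientable. Let $d$ be a square-free positive integer, and let $O_d$ be the ring of integers of $\mathbb Q(\sqrt{-d})$. A knot $K$ in a closed 3-manifold $M$ is *arithmetic of type $d$* if $M-K\cong\mathbb H^3/\Gamma$, where $\Gamma$ is commensurable with the Bianchi group $\mathrm{PSL}_2(O_d)$. If $X$ is the exterior of $K$ and $s$ is its meridian, then $M$ is the Dehn filling $X(s)$. The *length* $l(s)$ is measured on the boundary of the maximal cusp of $X$. We write $|M|$ for the Gromov norm of $M$. When $M$ is hyperbolic, $\mathrm{Vol}(M)=v_3|M|$, where $v_3$ is the volume of a regular ideal tetrahedron.

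The explicit examples are as follows.

**Corollary 5.2.** *Let $p/q$ be in lowest terms, with $q$ a non-zero multiple of $256!$. Then $p/q$-surgery on the knot $5_2$ is a closed hyperbolic 3-manifold containing no arithmetic knot.*

Taking $p=1$ gives integral homology spheres. Every hyperbolic link but one gives rise to examples of the same kind.

**Corollary 4.4.** *Let $L$ be a hyperbolic link in $S^3$, other than the figure-eight knot. There is an integer $n$ with the following property. Suppose that each $q_i$ is a non-zero multiple of $38!$, that $p_i$ is coprime to $q_i$, and that $|p_i|+|q_i|\ge n$. Then surgery on $L$ with coefficients $p_i/q_i$ gives a closed hyperbolic 3-manifold containing no arithmetic knot.*

This is a consequence of our main theorem.

**Theorem 4.1.** *There is a constant $C$ with the following property. Let $M$ be a closed 3-manifold with $|M|>0$, and let $K$ be an arithmetic knot of type $d$ in $M$. Suppose that one of the following holds:*

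1. *$d\ne1,3$;*
2. *$d=1$ and $H_1(M;\mathbb Z/2)=0$;*
3. *$\pi_1(M)$ has no proper subgroup of index at most $38$.*

*Then $\mathrm{Vol}(M-K)\le C|M|$. Moreover, up to homeomorphism of $M$, there are only finitely many such knots $K$.*

The hypothesis $|M|>0$ is necessary, by Proposition 6.1. We do not know whether finiteness holds for types $1$ and $3$ without any further assumption on $M$.

The central idea comes from Cooper and Lackenby [6]. The '$2\pi$' theorem of Gromov and Thurston says that $X(s)$ is negatively curved when $l(s)>2\pi$. So it bounds the meridian of a knot in a manifold with no such metric, and this is how it enters [1]. In a hyperbolic manifold it gives no such bound. Cooper and Lackenby showed that a long meridian bounds something else: the volume of $X$, in terms of the Gromov norm of $X(s)$. We combine their estimate with the discreteness of arithmetic volumes. Short meridians are dealt with separately, either by reduction modulo a prime, following [10] and [1], or by a covering argument.

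Section 2 draws arithmetic consequences from the shortness of a meridian. Section 3 gives the volume estimates, for both long and short meridians. The main theorem and its consequences for Dehn surgery are proved in Section 4, and the explicit examples are treated in Section 5. In Section 6 we exhibit a torus bundle with infinitely many arithmetic knots.

## 2. WHEN IS A MERIDIAN SHORT?

In this section, $K$ is an arithmetic knot of type $d$ in $M$, with exterior $X$, group $\Gamma$ and meridian $s$. Put $k=\mathbb Q(\sqrt{-d})$. We use the following standard facts [9].

The group $\Gamma$ lies in $\mathrm{PGL}_2(k)$, which is the commensurator of the Bianchi group. Its set of parabolic fixed points is $\mathbb P^1(k)$, and it acts transitively on this set because $X$ has one cusp. Any element of $\Gamma\cap\mathrm{PSL}_2(k)$ has trace in $O_d$, since some power of it lies in $\mathrm{PSL}_2(O_d)$. We identify a parabolic element of $\Gamma$ with its lift to $\mathrm{SL}_2(k)$ of trace $2$. We also write $s$ for a parabolic element representing the meridian, so that $\pi_1(M)=\Gamma/\langle\!\langle s\rangle\!\rangle$.

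**Definition 2.1.** A slope $s$ is *short* if $l(s)^2<40$.

Since $4\pi^2<40$, a slope that is not short has length at least $\sqrt{40}>2\pi$.

The next two lemmas use the arguments of Reid [10] and Baker and Reid [1]. We prove them in the form that we need.

**Lemma 2.2.** *If $H_1(M;\mathbb Z/2)=0$, then $\Gamma$ is conjugate to a subgroup of $\mathrm{PSL}_2(O_d)$.*

*Proof.* The determinant defines a homomorphism $\Gamma\to k^*/(k^*)^2$. It kills $s$, so it factors through $H_1(M;\mathbb Z/2)$ and is trivial. Hence $\Gamma\subset\mathrm{PSL}_2(k)$.

A finite index subgroup of $\Gamma$ preserves $O_d^2$. Adding together the finitely many translates of $O_d^2$, we obtain a $\Gamma$-invariant $O_d$-lattice $R\subset k^2$. To each line $\ell\in\mathbb P^1(k)$, assign the ideal class of $\ell\cap R$. This function is $\Gamma$-invariant, and so is constant. But by Steinitz's theorem, every ideal class is represented by a direct summand of $R$. So $k$ has class number one, and $R$ is free. A basis of $R$ gives the required conjugation. $\square$

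**Lemma 2.3.** *Suppose that $\Gamma\subset\mathrm{PSL}_2(O_d)$, and write $s=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. Then $l(s)=|x|$. If $x$ is a unit, then $M$ is simply connected. If a prime ideal of norm $r$ divides $x$, then $\pi_1(M)$ has a subgroup of index $r+1$.*

*Proof.* The images under $\mathrm{PSL}_2(O_d)$ of the horoball at $\infty$ of height $1$ have disjoint interiors, and some of them touch. Since $\Gamma$ is transitive on $\mathbb P^1(k)$, they form a single $\Gamma$-orbit. They therefore project to the maximal cusp of $X$, and $l(s)=|x|$.

Suppose that a prime $\mathfrak p$ of norm $r$ divides $x$. Reduction $\mathbb P^1(k)\to\mathbb P^1(O_d/\mathfrak p)$ is surjective and equivariant. So $\Gamma$ acts transitively on the $r+1$ points of $\mathbb P^1(O_d/\mathfrak p)$. The element $s$ acts trivially, and so the action factors through $\pi_1(M)$. A point stabiliser is the required subgroup.

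Now suppose that $x$ is a unit. After conjugating by a diagonal element of $\mathrm{GL}_2(O_d)$, we may take $x=1$. Pick $\gamma\in\Gamma$ with $\gamma(\infty)=0$. Its upper left entry is zero, so its lower left entry $v$ is a unit, and
$$b=\gamma s\gamma^{-1}=\begin{pmatrix}1&0\\-v^2&1\end{pmatrix}.$$
If $v^2=\pm1$, then one of $sb$ and $sb^{-1}$ has trace $1$, and hence finite order. This is impossible, as $\Gamma$ is torsion-free. So $d=3$ and $v^2$ is a primitive cube root of unity.

By Riley's theorem [13], $s$ and $b$ then generate a copy of the figure-eight knot group, of index $12$ in $\mathrm{PSL}_2(O_3)$. The order of any finite subgroup divides the index of any torsion-free subgroup of finite index, and $\mathrm{PSL}_2(O_3)$ contains $A_4$. So $\Gamma=\langle s,b\rangle$. Thus $\Gamma$ is generated by conjugates of $s$, and $\pi_1(M)$ is trivial. $\square$

**Corollary 2.4.** *Let $N\ge2$. Suppose that $\pi_1(M)$ is non-trivial and has no proper subgroup of index at most $N$. Then $l(s)^2\ge r$ for some prime power $r\ge N$.*

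*Proof.* There is no subgroup of index two, so Lemma 2.2 applies. In the notation of Lemma 2.3, $x$ is not a unit. Hence some prime of norm $r\le|x|^2=l(s)^2$ divides $x$, and $r+1>N$. $\square$

For general $M$, the group $\Gamma$ need not lie in a Bianchi group. However, it lies in a maximal discrete subgroup $\Lambda$ of $\mathrm{PGL}_2(k)$. We need two results about such groups.

- By Borel [3] (see also [9, Chapter 11]), $\Lambda$ is the image of the normaliser of an Eichler order $E\subset M_2(k)$ of square-free level. For a given field and level, there are finitely many conjugacy classes of such orders.
- By Chinburg, Long and Reid [5], there are only finitely many $d$ for which some such $\Lambda$ has one cusp.

**Lemma 2.5.** *There is a finite list of lattices in $\mathrm{PSL}_2(\mathbb C)$, independent of $M$ and $K$, such that $\Lambda$ is conjugate to one of them whenever $s$ is short.*

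*Proof.* Since $\Lambda$ contains $\Gamma$, it has one cusp. So there are finitely many possibilities for $d$, and it remains to bound the level of $E$.

Choose two lifts of the maximal cusp of $X$ that touch. Let $a$ and $b$ be conjugates of $s$ in $\Gamma$ which preserve these two horoballs, and put
$$y=\mathrm{tr}(ab)-2=\mathrm{tr}\big((a-1)(b-1)\big)\in O_d.$$
To compute $|y|$, move the horoballs so that one is centred at $\infty$ with height $1$ and the other is centred at $0$. Then
$$a=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad |u|=|v|=l(s),$$
and $y=uv$. Thus $0<|y|<40$, which leaves finitely many possibilities for $y$.

Let $\mathfrak p$ divide the level of $E$. In a suitable basis, the completion $E_{\mathfrak p}$ consists of the integral matrices that are upper triangular modulo $\mathfrak p$. Each element of its normaliser has the form $cew^j$. Here $c\in k_{\mathfrak p}^*$, $e\in E_{\mathfrak p}^*$, $j\in\{0,1\}$, and $\det w$ has valuation one. So an element of the normaliser with determinant $1$ lies in $E_{\mathfrak p}$.

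It follows that the nilpotent matrices $a-1$ and $b-1$ are both strictly upper triangular modulo $\mathfrak p$. Hence $y\in\mathfrak p$. As the level is square-free, it divides $y$. $\square$

## 3. ESTIMATES OF VOLUME AND GROMOV NORM

Long meridians are handled by the following estimate of Cooper and Lackenby.

**Theorem 3.1** [6, Proposition 3.3]. *There is a non-increasing function $\beta:(2\pi,\infty)\to(1,\infty)$ such that, if $X$ is a one-cusped hyperbolic 3-manifold and $l(s)>2\pi$, then*
$$\mathrm{Vol}(X)<v_3\,\beta(l(s))\,|X(s)|.$$

Futer, Kalfagianni and Purcell [7, Theorem 1.1] made this explicit. By their result and geometrisation, $X(s)$ is hyperbolic when $l(s)>2\pi$, and
$$\mathrm{Vol}(X(s))\ \ge\ \left(1-\frac{4\pi^2}{l(s)^2}\right)^{3/2}\mathrm{Vol}(X).\tag{$*$}$$

We now prove a substitute for Theorem 3.1 that applies to short slopes. Let $\Lambda\subset\mathrm{PSL}_2(\mathbb C)$ be a lattice with one cusp, at $\infty$, and let $P$ be the stabiliser of $\infty$. We say that the cusp is *non-rigid* if every element of $P$ has the form $z\mapsto\pm z+c$. The way in which we use this condition is familiar from the study of commensurable knot complements [10], [12].

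**Proposition 3.2.** *Suppose that $\Lambda$ has one cusp, which is non-rigid, and let $\sigma\in P$ be parabolic. There is a constant $c(\Lambda,\sigma)\ge0$ with the following property. Let $\Gamma$ be a torsion-free finite index subgroup of $\Lambda$ such that $X=\mathbb H^3/\Gamma$ has one cusp. Suppose that $\sigma\in\Gamma$ represents a slope $s$ of $X$. Then*
$$|X(s)|=c(\Lambda,\sigma)\,[\Lambda:\Gamma].$$

*Proof.* For each parabolic fixed point $p$, choose $g\in\Lambda$ with $g(\infty)=p$, and put $\sigma_p=g\sigma g^{-1}$. Each element of $P$ conjugates $\sigma$ to $\sigma^{\pm1}$. So $\sigma_p$ is independent of $g$, up to inversion. If $\Gamma$ is as in the statement, we may choose $g$ in $\Gamma$. Hence every $\sigma_p$ lies in $\Gamma$ and represents $s$.

Let $\Gamma_1$ and $\Gamma_2$ be two such groups, giving manifolds $X_1,X_2$ and slopes $s_1,s_2$. Let $Y$ be the manifold with group $\Gamma_1\cap\Gamma_2$. This group contains every $\sigma_p$, and these elements determine a slope on each cusp of $Y$. Let $\widehat Y$ be the closed manifold obtained by filling along these slopes.

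Under the covering $Y\to X_i$, each of the filling slopes maps homeomorphically to $s_i$. The covering therefore extends to an unbranched covering $\widehat Y\to X_i(s_i)$. Since the Gromov norm is multiplicative under finite covers,
$$[\Gamma_1:\Gamma_1\cap\Gamma_2]\,|X_1(s_1)|=|\widehat Y|=[\Gamma_2:\Gamma_1\cap\Gamma_2]\,|X_2(s_2)|.$$
Dividing by $[\Lambda:\Gamma_1\cap\Gamma_2]$ shows that $|X_i(s_i)|/[\Lambda:\Gamma_i]$ is independent of $i$. $\square$

**Proposition 3.3.** *Suppose that $\Lambda$ has one cusp, which is non-rigid. There is a constant $C(\Lambda)$ such that*
$$\mathrm{Vol}(X)\le C(\Lambda)\,|X(s)|$$
*whenever $X$ is a one-cusped manifold finitely covering $\mathbb H^3/\Lambda$, and $s$ is a short slope with $|X(s)|>0$.*

*Proof.* The horoballs over the maximal cusp of $\mathbb H^3/\Lambda$ form a single orbit under the group of $X$. So they also project to the maximal cusp of $X$. Thus $s$ is represented by an element $\sigma\in P$ which translates a fixed horosphere by less than $\sqrt{40}$. There are finitely many such $\sigma$. As $|X(s)|>0$, we have $c(\Lambda,\sigma)>0$, and Proposition 3.2 gives
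$$\mathrm{Vol}(X)=\frac{\mathrm{Vol}(\mathbb H^3/\Lambda)}{c(\Lambda,\sigma)}\,|X(s)|.$$
Take $C(\Lambda)$ to be an upper bound for these finitely many coefficients. $\square$

## 4. APPLICATIONS TO ARITHMETIC KNOTS

We will use Borel's theorem [3] that only finitely many arithmetic hyperbolic 3-manifolds have volume below any given bound.

We also use Thurston's hyperbolic Dehn surgery theorem [14], [2], in the following form. Let $Y$ be a cusped hyperbolic 3-manifold, and let $\epsilon>0$ be sufficiently small, depending on $Y$. After finitely many slopes on each cusp are excluded, every closed filling of $Y$ is hyperbolic. Its primitive closed geodesics of length less than $\epsilon$ are precisely the cores of the filled-in solid tori. The lengths of these cores tend to zero as the slopes tend to infinity. Finally, every hyperbolic filling of $Y$ has smaller volume than $Y$.

**Theorem 4.1.** *There is a constant $C$ with the following property. Let $M$ be a closed 3-manifold with $|M|>0$, and let $K$ be an arithmetic knot of type $d$ in $M$. Suppose that one of the following holds:*

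1. *$d\ne1,3$;*
2. *$d=1$ and $H_1(M;\mathbb Z/2)=0$;*
3. *$\pi_1(M)$ has no proper subgroup of index at most $38$.*

*Then $\mathrm{Vol}(M-K)\le C|M|$. Moreover, up to homeomorphism of $M$, there are only finitely many such knots $K$.*

*Proof.* Let $X$, $\Gamma$ and $s$ be as in Section 2. If $s$ is not short, then Theorem 3.1 gives
$$\mathrm{Vol}(X)<v_3\,\beta(\sqrt{40})\,|M|.$$
So suppose that $s$ is short.

*Case 1.* $d\neq1,3$.

By Lemma 2.5, $\Gamma$ lies in one of finitely many lattices $\Lambda\subset\mathrm{PGL}_2(k)$, up to conjugacy. An element of $\Lambda$ fixing $\infty$ has the form $z\mapsto uz+c$ with $u\in k$. It preserves the lattice of translations in $\Lambda$, so $u$ is a root of unity. Since $d\ne1,3$, we have $u=\pm1$. Thus the cusp of $\Lambda$ is non-rigid, and Proposition 3.3 applies. Only finitely many constants $C(\Lambda)$ arise.

*Case 2.* $d=1$ and $H_1(M;\mathbb Z/2)=0$.

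By Lemma 2.2, we may take $\Gamma\subset\mathrm{PSL}_2(O_1)$. An element of this Bianchi group fixing $\infty$ has the form $z\mapsto v^2z+c$, where $v$ is a unit of $O_1$. Since $v^2=\pm1$, Proposition 3.3 again applies.

*Case 3.* $\pi_1(M)$ has no proper subgroup of index at most $38$.

The group $\pi_1(M)$ is non-trivial, because $|M|>0$. The smallest prime power that is at least $38$ is $41$. So $l(s)^2\ge41$ by Corollary 2.4, and $s$ cannot be short.

This proves the volume bound. For a given $M$, Borel's theorem leaves finitely many possibilities for $X$. For each $X$, only finitely many slopes give $M$, by the Dehn surgery theorem and Mostow rigidity (see [6, Lemma 4.2]). The pair $(X,s)$ determines the pair $(M,K)$ up to homeomorphism. $\square$

The constant $C$ does not depend on $M$, so the theorem can be applied to a whole family of Dehn fillings at once.

**Theorem 4.2.** *Let $Y$ be a cusped hyperbolic 3-manifold. After finitely many slopes on each cusp are excluded, every closed filling $M$ of $Y$ is hyperbolic and has the following property. If $K\subset M$ is an arithmetic knot satisfying one of the conditions (1), (2), (3) of Theorem 4.1, then $M-K$ is homeomorphic to $Y$.*

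*Proof.* Suppose not. Then there is a sequence of hyperbolic fillings $M_i$, whose slopes on each cusp tend to infinity, with the following property. Each $M_i$ contains an arithmetic knot satisfying one of the conditions, whose complement $X_i$ is not homeomorphic to $Y$. By Theorem 4.1,
$$\mathrm{Vol}(X_i)\le C|M_i|<C\,\mathrm{Vol}(Y)/v_3.$$
By Borel's theorem, we may pass to a subsequence in which $X_i$ is a fixed manifold $X$. Write $M_i=X(t_i)$.

The length of the shortest geodesic in $M_i$ tends to zero. By Mostow rigidity, no slope occurs infinitely often among the $t_i$. Choose $\epsilon$ small enough for both $X$ and $Y$. For large $i$, consider the union of the primitive closed geodesics in $M_i$ of length less than $\epsilon$. By the Dehn surgery theorem applied to $Y$, its complement is $Y$. By the same theorem applied to $X$, together with Mostow rigidity, its complement is $X$. This is a contradiction. $\square$

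Condition (3) is easy to arrange.

**Lemma 4.3.** *Let $M$ be obtained by surgery on a link in $S^3$, with coefficients $p_i/q_i$ in lowest terms. If $N!$ divides every $q_i$, then $\pi_1(M)$ has no proper subgroup of index at most $N$.*

*Proof.* Let $\pi_1(M)$ act on a set with at most $N$ elements. Every permutation of this set has order dividing $N!$. Let $\mu_i$ and $\lambda_i$ be the meridian and longitude of the $i$th component. Then $\lambda_i^{q_i}$ acts trivially. Since $\mu_i^{p_i}\lambda_i^{q_i}=1$, so does $\mu_i^{p_i}$. But $p_i$ is coprime to $N!$, and so $\mu_i$ acts trivially. The meridians normally generate $\pi_1(M)$, and hence the action is trivial. Apply this to the action on the cosets of a subgroup. $\square$

**Corollary 4.4.** *Let $L$ be a hyperbolic link in $S^3$, other than the figure-eight knot. There is an integer $n$ with the following property. Suppose that each $q_i$ is a non-zero multiple of $38!$, that $p_i$ is coprime to $q_i$, and that $|p_i|+|q_i|\ge n$. Then surgery on $L$ with coefficients $p_i/q_i$ gives a closed hyperbolic 3-manifold containing no arithmetic knot.*

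*Proof.* Choose $n$ large enough to avoid the slopes excluded in Theorem 4.2 for $Y=S^3-L$. By Lemma 4.3, the surgered manifold satisfies condition (3). If it contained an arithmetic knot, then $Y$ would be arithmetic with one cusp. By Reid's theorem [10], $L$ would then be the figure-eight knot. $\square$

The figure-eight knot has to be excluded, since the core of any surgery on it is arithmetic.

## 5. EXPLICIT EXAMPLES

The argument above does not specify $n$. For small volumes, we can replace Borel's theorem by an explicit gap in the volumes of covers of Bianchi orbifolds.

**Theorem 5.1.** *Let $M$ be a closed hyperbolic 3-manifold with*
$$2.03<\mathrm{Vol}(M)<2.84.$$
*If $\pi_1(M)$ has no proper subgroup of index at most $256$, then $M$ contains no arithmetic knot.*

*Proof.* Suppose that $M=X(s)$, where $X$ is arithmetic with one cusp. By Corollary 2.4, $l(s)\ge16$. Now
$$\left(1-\frac{4\pi^2}{256}\right)^{3/2}>0.777.$$
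So by $(*)$, and since Dehn filling decreases volume,
$$2.03<\mathrm{Vol}(X)<\frac{2.84}{0.777}<3.66.$$

By Lemma 2.2, $X$ covers a Bianchi orbifold. Humbert's formula [9] gives the volume of this orbifold as $|D|^{3/2}\zeta_k(2)/4\pi^2$, where $D$ is the discriminant of $k$. The degree of the cover is divisible by the order of every finite subgroup of the Bianchi group. There are three cases.

- If $d=3$, the orbifold has volume $0.16915\ldots$ and its group contains $A_4$. So $\mathrm{Vol}(X)$ is a multiple of $2.02988\ldots$.
- If $d=1$, the orbifold has volume $0.30532\ldots$ and its group contains $A_4$. So $\mathrm{Vol}(X)$ is a multiple of $3.66386\ldots$.
- Otherwise, the orbifold has volume more than $0.88$. Indeed, the volumes for $d=7$ and $d=2$ are $0.888\ldots$ and $1.003\ldots$, and in the remaining cases $|D|\ge11$ and $\zeta_k(2)>1$. The group contains $\mathrm{PSL}_2(\mathbb Z)$, so the degree is divisible by $6$. Hence $\mathrm{Vol}(X)>5$.

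In no case does $\mathrm{Vol}(X)$ lie between $2.03$ and $3.66$. $\square$

**Corollary 5.2.** *Let $p/q$ be in lowest terms, with $q$ a non-zero multiple of $256!$. Then $p/q$-surgery on the knot $5_2$ is a closed hyperbolic 3-manifold containing no arithmetic knot.*

*Proof.* The complement of $5_2$ has volume $2.8281\ldots$. For any hyperbolic knot in $S^3$, the slope $p/q$ has length at least $\sqrt3\,|q|/2\pi$, by [6, Corollary 2.4]. In our case this exceeds $16$. So by $(*)$ the surgered manifold $M$ is hyperbolic, and
$$2.03<0.777\times2.82<\mathrm{Vol}(M)<2.83.$$
By Lemma 4.3, $\pi_1(M)$ has no proper subgroup of index at most $256$. Now apply Theorem 5.1. $\square$

## 6. A TORUS BUNDLE WITH INFINITELY MANY ARITHMETIC KNOTS

Torus bundles have zero Gromov norm. So the following shows that the hypothesis $|M|>0$ cannot be removed from Theorem 4.1.

**Proposition 6.1.** *Some torus bundle over the circle contains infinitely many arithmetic knots of type $7$, whose complements have distinct volumes.*

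*Proof.* Let
$$A=\begin{pmatrix}3&2\\1&1\end{pmatrix},\qquad B=A^{10}.$$
The once-punctured torus bundle with monodromy $A$ is arithmetic, with $d=7$, by [4]. The bundle $Z$ with monodromy $B$ is a finite cover of it, and so is also arithmetic. Note that $Z$ is the complement of the zero section in the mapping torus $M_0$ of $B$ on $\mathbb R^2/\mathbb Z^2$.

The characteristic polynomial $t^2-4t+1$ of $A$ has distinct roots modulo $11$. So $A$ has an eigenvalue $\lambda\in\mathbb Z_{11}^*$. There is a homomorphism $w:\mathbb Z^2\to\mathbb Z_{11}$, non-zero modulo $11$, such that $w(Az)=\lambda w(z)$. Put $\theta=\lambda^{10}$, which is congruent to $1$ modulo $11$.

For $j\ge1$, let $R_j\subset\mathbb Z^2$ be the kernel of $w$ modulo $11^j$. This is a $B$-invariant sublattice, and $\mathbb Z^2/R_j\cong\mathbb Z/11^j$. Choose $v_j\in\mathbb Z^2$ with $w(v_j)\equiv1$ modulo $11^j$. Let $M_j$ be the mapping torus of
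$$f_j:\mathbb R^2/R_j\to\mathbb R^2/R_j,\qquad f_j(z)=Bz+v_j.$$
Then $M_j$ covers $M_0$ with degree $11^j$.

The preimage of the zero section is the suspension of the action of $f_j$ on $\mathbb Z/11^j$, which is $t\mapsto\theta t+1$. The $m$th iterate of this map sends $0$ to $1+\theta+\dots+\theta^{m-1}$. Since $\theta\equiv1$ modulo the odd prime $11$, this sum has the same $11$-adic valuation as $m$. So the action has a single orbit. The preimage is therefore a knot $K_j$, and its complement covers $Z$ with degree $11^j$.

Finally, $f_j$ is isotopic to its linear part. Written in a basis of $R_j$, this is an element of $\mathrm{SL}_2(\mathbb Z)$ with the same trace as $B$. There are only finitely many conjugacy classes with this trace. Hence infinitely many of the $M_j$ are homeomorphic to one another, and the corresponding knots $K_j$ are as required. $\square$
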